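\documentclass[10pt,fleqn]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Nrm}{\operatorname{N}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Cyclic additive perfect codes without character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a prime power and let $k,m\ge2$. For $k$ prime, and for
$m$ above an explicit bound, Li and Yuan showed that $\gcd(m,q-1)=1$
is necessary and sufficient for the existence of a cyclic
$\F_q$-linear perfect code of length $(q^{km}-1)/(q^k-1)$ over
$\F_q^k$. Their proof for large $m$ depends on the Riemann hypothesis
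for curves. We give a short elementary proof of the whole theorem,
including its consequences for cyclically covering subspaces.
The character-sum estimate is replaced by a comparison of degrees in
one determinant. The argument also lowers the bound on $m$, by a
factor tending to two for fixed $q$ as $k$ grows.
We include a direct proof of their correspondence between coverings
and codes.
\end{abstract}

\section{Introduction}

At which lengths can an additive perfect code be cyclic?
The question is tied to a covering problem. Write $\tau$ for the right
cyclic shift of $\F_q^n$. A subspace $U$ is \emph{cyclically covering}
when $\bigcup_i\tau^iU=\F_q^n$, its \emph{cyclic core} is
$\bigcap_i\tau^iU$, and $h_q(n)$ denotes the maximum codimension of a
cyclically covering subspace. Since a covering satisfies
$q^n\le n|U|$, we have
\begin{equation}\label{eq:count}
 h_q(n)\le\log_q n.
\end{equation}

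Cameron, Ellis and Raynaud~\cite{CER} proved that $h_q(n)=k(m-1)$
for $n=(q^{km}-1)/(q^k-1)$ whenever $\gcd(m,q^k-1)=1$.
Their construction uses a spread with a transitive cyclic group.
For $k=2$, such spreads have been studied by Pauley and
Bamberg~\cite{PB}, Feng and Lu~\cite{FL}, and Jameson and
Sheekey~\cite{JS}.

Let $I_q(j)$ be the number of monic irreducibles of degree $j$ in
$\F_q[X]$, and set
\[
 S_{q,k}=\sum_{j=1}^{k-1}I_q(j),\qquad
 W_{q,k}=\prod_{j=2}^{k-1}I_q(j)!.
\]
Li and Yuan~\cite[Theorem~3.4]{LY} weakened the coprimality condition
to $\gcd(m,q-1)=1$, provided that $k$ is prime or $m\ge2S_{q,k}+2$.
In that range they showed that the weaker condition is equivalent to
the existence of a cyclic perfect code. They look for
$\theta\in\F_{q^{km}}$ such that the values $f(\theta)$, with
$f\in\F_q[X]$ of degree below $k$, have distinct norms in $\F_{q^k}$.
For prime $k$ they take a root of a binomial. For large $m$ they
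prescribe the norm of $p(\theta)$ for every irreducible $p$ of degree
below $k$, and find $\theta$ through Wan's form~\cite{Wan} of Weil's
bound. That bound is the one deep ingredient of their proof, so it is
natural to ask:
\begin{quote}
\emph{Can the criterion be proved, in its full range, by elementary
algebra alone?}
\end{quote}

Theorem~\ref{thm:main} answers this affirmatively. The new step is
Lemma~\ref{lem:missed}, which shows that few vectors of norms fail to
occur. Each missing vector gives a polynomial divisible by
$X^{q^{km}}-X$. Together these polynomials force a nonzero determinant
to be divisible by a large power of $X$, and the degree of the
determinant limits their number. There are more suitable vectors than
missing ones, so a suitable vector occurs. This count also reduces the
bound on $m$ to $2S_{q,k}+2-\log_{q^k}(W_{q,k}/2)$.

We keep from~\cite{LY} the eigenvector obstruction, the use of the
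values $f(\theta)$, the binomial, and the idea of prescribing norms
of irreducibles. The prime case is shortened by working over one field
that splits every $f$, and the code is written down directly, without
core quotients or normalized syndrome codes.
Lemma~\ref{lem:indep} is a version, for several polynomials, of the
nonvanishing lemma in Stepanov's method~\cite{Stepanov};
see Schmidt~\cite[Chapter~I]{Schmidt}. That method, and the determinant
method of St\"ohr and Voloch~\cite{SV}, bound the number of solutions
of an equation from above. Our determinant instead bounds the number
of systems that have no solution.

Apart from the basic theory of finite fields, we use two textbook
facts.
\begin{itemize}
\item[(B)] If $c$ generates $\F_Q^\times$, $s$ is odd, and every prime
factor of $s$ divides $Q-1$, then $X^s-c$ is irreducible over $\F_Q$
\cite[Theorem~3.75]{LN}.
\item[(K)] If a field $F$ contains $d$ distinct $d$th roots of unity,
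and $a_1,\ldots,a_S$ generate a subgroup of order $d^S$ in
$F^\times/(F^\times)^d$, then adjoining $d$th roots of
$a_1,\ldots,a_S$ gives an extension of degree $d^S$
\cite[Chapter~VI, Theorem~8.1]{Lang}.
\end{itemize}

Section~\ref{sec:bridge} fixes the terminology and reproves the
correspondence between coverings and codes in~\cite{LY}.
Section~\ref{sec:perfect} proves the arithmetic criterion and does not
depend on that correspondence. Section~\ref{sec:end} records what
remains open.

\section{Coverings and codes of radius one}\label{sec:bridge}

A \emph{code} is an $\F_q$-subspace $C\le(\F_q^a)^n$.
The weight $\wt(x)$ counts the nonzero blocks of a word $x$, and
$\sigma$ shifts the $n$ blocks cyclically to the right.
The code is \emph{cyclic} if $\sigma C=C$. It has \emph{covering
radius one} if it is a proper subspace and each word can be written as
$c+e$ with $c\in C$ and $\wt(e)\le1$. It is \emph{perfect} if each word
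can be so written in exactly one way. The dual $C^\perp$ is taken with
respect to the standard inner product on $\F_q^{an}$, which $\sigma$
preserves.

If $C$ is the kernel of a linear map $H$, then $x-e\in C$ means
$H(e)=H(x)$. So a proper $C$ has covering radius one exactly when $H$
maps the words of weight at most one onto $\im H$, and is perfect
exactly when it does so bijectively.

\begin{theorem}[{\cite[Theorem~2.1]{LY}}]\label{thm:bridge}
For $n,r\ge1$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $h_q(n)\ge r$.
\item[\rm(ii)] For some $a$ with $1\le a\le n-r$, there is a cyclic code
$C\le(\F_q^a)^n$ of codimension $r+a$ and covering radius one, which
has no word of weight one and whose dual is spanned by the shifts of
a single word.
\end{itemize}
Such a code has $q^{a(n-1)-r}$ words.
\end{theorem}

\begin{proof}
Assume (i), and enlarge a covering to one, $U$, of codimension exactly
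$r$. Then $a=\dim U=n-r\ge1$. Identify $\F_q^a$ with $U$, define
$H(x)=\sum_i\tau^ix_i\in\F_q^n$, and let $C=\ker H$.
We have $H\sigma=\tau H$. Every vector of $\F_q^n$ is the image of a
word of weight at most one, and no word of weight one is sent to zero.
So $C$ is cyclic, has codimension $n=r+a$ and covering radius one, and
has no word of weight one. Write the zeroth coordinate of $H(x)$ as
$\langle x,z\rangle$. The $i$th coordinate is then
$\langle\sigma^{-i}x,z\rangle=\langle x,\sigma^iz\rangle$, so the
shifts of $z$ span $C^\perp$.

Assume (ii), with $C^\perp$ spanned by the shifts of $z$, and define
$H(x)=(\langle x,\sigma^iz\rangle)_{0\le i<n}\in\F_q^n$.
Then $\ker H=C$ and $H\sigma=\tau H$. Thus $\im H$ is an ideal of
$\F_q^n\cong\F_q[X]/(X^n-1)$, and equals $\im g(\tau)$ for some
polynomial $g$. The words supported in position $0$ map onto a space
$A$ of dimension $a$, and $\im H=\bigcup_i\tau^iA$ has dimension $r+a$.
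The preimage of $A$ under $g(\tau)$ is therefore a cyclically covering
subspace of codimension $r$. The size of $C$ follows from its
codimension.
\end{proof}

\section{Perfect codes and the arithmetic criterion}\label{sec:perfect}

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, $k,m\ge2$, and $n=(q^{km}-1)/(q^k-1)$.
Assume that $k$ is prime, or that
\begin{equation}\label{eq:range}
 m\ge2S_{q,k}+2-\log_{q^k}(W_{q,k}/2).
\end{equation}
Then $(\F_q^k)^n$ contains a cyclic perfect code if and only if
$\gcd(m,q-1)=1$. In that case $h_q(n)=k(m-1)$, and this codimension is
attained by a covering whose cyclic core has codimension $km$.
\end{theorem}

A composite $k$ is at least $4$, so $W_{q,k}\ge I_q(3)!\ge2$ and
\eqref{eq:range} holds for all $m\ge2S_{q,k}+2$.
Hence Theorem~\ref{thm:main} contains \cite[Theorem~3.4]{LY}.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
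Let $C$ be cyclic and perfect, and suppose that a prime $\ell$ divides
$m$ and $q-1$. It also divides $n$, as $n\equiv m\pmod{q-1}$.
The operator $\rho=\sigma^{n/\ell}$ satisfies $\rho^\ell=1$, so it is
diagonalizable over $\F_q$. Since $C$ is proper, some eigenvector $x$,
say $\rho x=\mu x$, lies outside $C$. Write $x=c+e$ with $c\in C$ and
$\wt(e)=1$. Uniqueness, applied to $\rho c+\rho e=\mu c+\mu e$, gives
$\rho e=\mu e$. But $\rho$ moves the support of $e$, a contradiction.
\end{proof}

For the converse, write
\[
 Q=q^k,\qquad K=\F_Q,\qquad E=\F_{Q^m},\qquad
 \Nrm(x)=\Nrm_{E/K}(x)=x^n.
\]
Call $\theta\in E$ \emph{separating} if the map
$f\mapsto\Nrm(f(\theta))$ is injective on the $Q$ polynomials
$f\in\F_q[X]$ of degree less than $k$, zero included.
The first lemma finds such an element for prime $k$, and the other two
prepare the composite case.

\begin{lemma}\label{lem:prime}
If $k$ is prime and $\gcd(m,q-1)=1$, then $E$ has a separating element.
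\end{lemma}

\begin{proof}
Write $m=su$, where all prime factors of $s$ divide $Q-1$ and
$\gcd(u,Q-1)=1$. Let $F=\F_{q^{(k-1)!}}$. Since $k$ is coprime to
$(k-1)!$, we have $\gcd(Q-1,|F|-1)=q-1$, so $s$ is coprime to $|F|-1$.
Also $s$ is odd, because $q-1$ is even whenever $Q-1$ is.
Take a generator $c$ of $K^\times$; it has degree $k$ over $F$.
By (B), the polynomial $X^s-c$ is irreducible over $K$, and so has a
root $\theta\in E$.

A nonzero $f\in\F_q[X]$ of degree less than $k$ splits over $F$, say
$f=b\prod_j(X-\alpha_j)$. Then
\[
 \Nrm(f(\theta))=\Bigl(\prod_{\eta^s=c}f(\eta)\Bigr)^{u}=g(c)^u,
 \qquad\text{where } g=b^s\prod_j(X-\alpha_j^s)\in F[X].
\]
Here $g(c)=\Nrm_{K(\theta)/K}(f(\theta))$ lies in $K$, so it is
determined by its $u$th power. As $\deg g<k$, the value $g(c)$ is
nonzero and determines $g$. Finally $g$ determines $f$, because
$x\mapsto x^s$ permutes $F$.
\end{proof}

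Now let $S=S_{q,k}$, and let $p_1,\ldots,p_S$ be the monic irreducibles
in $\F_q[X]$ of degree less than $k$. Put
\[
 d=Q-1,\qquad J=dQ,\qquad w=Q^{S+2},\qquad Y=X^w,\qquad
 z_i=p_i(X)^{(w-1)/d}.
\]
The polynomial $p_1\cdots p_S$ has no repeated root, and
\begin{equation}\label{eq:basic}
 \sum_i\deg p_i\le\sum_{j=1}^{k-1}q^j\le d,\qquad
 d^S(J+d)<w,\qquad z_i^d=\frac{p_i(Y)}{p_i(X)}.
\end{equation}
Below, $e$ ranges over $\{1,\ldots,d\}^S$, and $z^e$ means
$z_1^{e_1}\cdots z_S^{e_S}$; the same notation is used for other
$S$-tuples.

\begin{lemma}\label{lem:indep}
The polynomials $X^jz^e$ with $0\le j\le J$ are linearly independent
over $L=K(Y)$.
\end{lemma}

\begin{proof}
Let $x,t_1,\ldots,t_S$ be new indeterminates, and let
$G(x,t)=\sum_e g_e(x)t^e$ be nonzero, with $g_e\in L[x]$ of degree at
most $J$. We must show that $G(X,z)\ne0$.
The product below is unchanged when any $t_i$ is multiplied by an
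element of $K^\times$, so we can write
\begin{equation}\label{eq:product}
 \prod_{\zeta\in(K^\times)^S}G(x,\zeta_1t_1,\ldots,\zeta_St_S)
 =G_1(x,t_1^d,\ldots,t_S^d).
\end{equation}
The polynomial $G_1$ has degree at most $d^SJ$ in $x$, and at most
$d^S$ in each remaining variable. With $a_i(x)=p_i(Y)/p_i(x)$, it
follows that
\[
 G_2(x)=\bigl(p_1(x)\cdots p_S(x)\bigr)^{d^S}
 G_1\bigl(x,a_1(x),\ldots,a_S(x)\bigr)
\]
is a polynomial over $L$ of degree at most $d^S(J+d)<w$.

At a root of $p_i$, the function $a_i$ has a simple pole and the other
$a_j$ have neither a zero nor a pole. Hence (K) applies over $L(x)$:
if $\xi_i^d=a_i$, the monomials $\xi^e$ are linearly independent over
$L(x)$. No factor in \eqref{eq:product} vanishes at $t=\xi$, and so
$G_2\ne0$.

Since $X$ has degree $w$ over $L$, we get $G_2(X)\ne0$.
But $a_i(X)=z_i^d$ by \eqref{eq:basic}, so $G(X,z)$ is one of the
factors of $G_2(X)$.
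\end{proof}

Call $\lambda\in(K^\times)^S$ \emph{missing} if no $\theta\in E$
satisfies $\Nrm(p_i(\theta))=\lambda_i$ for all $i$.

\begin{lemma}\label{lem:missed}
The number $\nu$ of missing vectors is at most $d^SQ^{S+3-m}$.
\end{lemma}

\begin{proof}
The bound is trivial for $m\le S+3$, so assume $m>S+3$.
Put $v=Q^m/w$ and $T=Y^v=X^{Q^m}$. Then $p_i(X)^n=y_iz_i$, where
$y_i=p_i(Y)^{(v-1)/d}\in K[Y]$. For each missing $\lambda$, define
\[
 \Psi_\lambda=\prod_{i=1}^S\sum_{j=1}^{d}
 \Bigl(\frac{p_i(X)^n}{\lambda_i}\Bigr)^{j}
 =\sum_e\lambda^{-e}y^ez^e.
\]
As $\sum_{j=1}^d\gamma^j=0$ for every $\gamma\in K\setminus\{1\}$,
the polynomial $\Psi_\lambda$ vanishes on $E$. Hence
\[
 \Psi_\lambda=(T-X)R_\lambda,\qquad R_\lambda\in K[X],\qquad
 \deg R_\lambda\le(d-1)Q^m.
\]

We claim that the $d^SJ+\nu$ polynomials
\begin{equation}\label{eq:rows}
 X^jz^e\quad(0\le j<J),\qquad R_\lambda\quad(\lambda\text{ missing})
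\end{equation}
are linearly independent over $L$. Suppose that
$\sum_e g_e(X)z^e=\sum_\lambda b_\lambda R_\lambda$, with
$b_\lambda\in L$ and $g_e\in L[x]$ of degree less than $J$.
Multiplying by $T-X$ and applying Lemma~\ref{lem:indep} gives, for
each $e$,
\[
 (T-x)\,g_e(x)=y^e\sum_\lambda b_\lambda\lambda^{-e}
 \qquad\text{in }L[x].
\]
The right side does not involve $x$, so both sides are zero.
Thus every $g_e$ is zero. So is every $b_\lambda$, because the square
matrix $(\lambda^{-e})$, with $\lambda$ running over all of
$(K^\times)^S$, is a Kronecker power of an invertible Vandermonde
matrix. This proves the claim.

Expand the polynomials \eqref{eq:rows} in the basis
$1,X,\ldots,X^{w-1}$ of $K[X]$ over $K[Y]$, and use their coordinates
as the rows of a matrix. By the claim, it has a nonzero minor
$\Delta\in K[Y]$ involving all the rows. Now replace each row
$R_\lambda$ by
\[
 X^JR_\lambda
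 =T^JR_\lambda-(T^{J-1}+T^{J-2}X+\cdots+X^{J-1})\Psi_\lambda.
\]
The subtracted term is a $K[Y]$-combination of the rows $X^jz^e$.
The minor therefore becomes $T^{J\nu}\Delta$, whose degree in $Y$ is at
least $\nu Jv$.

On the other hand, \eqref{eq:basic} gives $J<w$ and $\deg z^e\le dw$.
So $X^jz^e$ has degree less than $(d+1)w$, and the entries of its row
have degree at most $d$ in $Y$. Likewise $X^JR_\lambda$ has degree at
most $dQ^m$, and the entries of its row have degree at most $dv$ in
$Y$. Comparing the two estimates for the minor,
\[
 \nu Jv\le d^SJ\cdot d+\nu\cdot dv.
\]
Since $J=dQ$ and $J-d=d^2$, this says that $\nu v\le d^SQ$, as required.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Let $\gcd(m,q-1)=1$. We first find a separating element.
By Lemma~\ref{lem:prime}, we may assume that $k\ge4$ and that
\eqref{eq:range} holds.

The proper subfields of $K$ containing $\F_q$ have fewer than
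$2\sqrt Q\le Q/2$ elements in all. Hence more than $Q/2$ elements
$c\in K$ have degree $k$ over $\F_q$. There are $W_{q,k}$ permutations
$p_i\mapsto p_i'$ of $\{p_1,\ldots,p_S\}$ that preserve degrees and fix
the linear polynomials. Each choice of $c$ and of a permutation gives
a vector
\[
 \bigl(p_1'(c),\ldots,p_S'(c)\bigr)\in(K^\times)^S.
\]
These vectors are distinct: the entry belonging to the polynomial $X$
is $c$, and then $p_i'(c)$ determines $p_i'$. By
Lemma~\ref{lem:missed} and \eqref{eq:range}, at most
$Q^{2S+3-m}\le W_{q,k}Q/2$ vectors are missing, so one of these vectors
is not. Choose $\theta$ accordingly. For a nonzero
$f=b\prod_ip_i^{j_i}$ of degree less than $k$, we obtain
\[
 \Nrm(f(\theta))=g(c),\qquad
 \text{where } g=b^m\prod_i(p_i')^{j_i}\in\F_q[X].
\]
As $\deg g<k$, the value $g(c)$ is nonzero and determines $g$.
In turn $g$ determines $f$, since $\gcd(m,q-1)=1$.
Thus $\theta$ is separating.

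In either case, $A=\{f(\theta):f\in\F_q[X],\ \deg f<k\}$ is a
$k$-dimensional space that $\Nrm$ maps bijectively onto $K$.
Let $\beta$ generate the group of elements of norm one, which has order
$n$. Every element of $E^\times$ is then uniquely of the form
$\beta^ia$ with $0\le i<n$ and $0\ne a\in A$. So the map
\[
 H:A^n\longrightarrow E,\qquad H(x)=\sum_{i=0}^{n-1}\beta^ix_i,
\]
sends the words of weight at most one bijectively onto $E$.
Since $H\sigma=\beta H$, its kernel is a cyclic perfect code over
$A\cong\F_q^k$.

Finally, define $\pi:\F_q^n\to E$ by $\pi(x)=\sum_ix_i\beta^i$.
Its image is the field $\F_q(\beta)$, which has more than
$n>|E|^{1/2}$ elements and so equals $E$. The space $U=\pi^{-1}(A)$
has codimension $km-k$, and $\tau^iU=\pi^{-1}(\beta^iA)$.
The spaces $\beta^iA$ have union $E$ and intersection zero.
Hence $U$ is cyclically covering, and its core $\ker\pi$ has
codimension $km$. As $n<2Q^{m-1}\le q^{k(m-1)+1}$, the bound
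\eqref{eq:count} gives $h_q(n)=k(m-1)$.
\end{proof}

For fixed $q$ and $k\to\infty$, Stirling's formula and
$I_q(j)\sim q^j/j$ give $\log_QW_{q,k}\sim S_{q,k}$. The right side of
\eqref{eq:range} is therefore $(1+o(1))S_{q,k}$, which is about half of
the bound in~\cite{LY}.

\section{Conclusion}\label{sec:end}

We proved the criterion of Li and Yuan, together with the value of
$h_q(n)$ and the assertion about the cyclic core, using only
polynomials, Kummer theory and a determinant. Counting the missing
norm vectors removes the need for Weil's bound and also widens the
range of $m$.

The proof does not decide whether $\gcd(m,q-1)=1$ suffices for all $k$
and $m$, which is Question~1 of~\cite{LY}. The smallest pair $(k,m)$
not settled by Theorem~\ref{thm:main} or by~\cite{CER} leads to the
following special case.

\paragraph{Question.}
For which prime powers $q\equiv2\pmod3$ is there a cyclic
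$\F_q$-linear perfect code of length $q^8+q^4+1$ over $\F_q^4$?

\end{document}
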